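\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{-1,1\}}

\begin{document}
\title{On the Uselessness of Sparse Predicates on Satisfiable Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austrin and H{\aa}stad call a predicate $P$ useless if, on almost satisfiable
instances of Max-$P$, no efficient algorithm beats a random assignment for any
objective $Q$. Under the Unique Games Conjecture they showed that this happens
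exactly when $P$ supports a pairwise independent distribution. They left open
the case of completely satisfiable instances.

We give a general sufficient condition for uselessness on satisfiable
instances. It asks for a pairwise independent distribution on \emph{grids} of
accepted strings, and it requires no algebraic structure in $P$. The conclusion
is NP-hardness, by a reduction from $2$-to-$1$ games with perfect completeness,
which were recently shown to be hard.

Our main application is that a random predicate of arity $k$ with only
$2^{(1/3+\epsilon)k}$ accepting inputs is useless on satisfiable instances. The
previous bound was about $2^{5k/6}$, for the much weaker statement that it is
hard to satisfy \emph{all} constraints in a relaxed form. We also show that the
condition is met by martingale-like distributions. This covers, for instance,
every predicate of large even arity that accepts all strings with
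$|\sum_i x_i|\le 2\sqrt k$.
\end{abstract}

\section{Introduction}

A promise that a constraint satisfaction problem has a good solution is of
value only if an efficient algorithm can do something with it. Austrin and
H{\aa}stad \cite{AH13} made this precise. We are given an instance of Max-$P$,
for a predicate $P:\bits^k\to\{0,1\}$, and are told that almost all constraints
can be satisfied. The predicate is \emph{useful} if for some
$Q:\bits^k\to\R$ we can find an assignment on which the average of $Q$ over the
constraints is noticeably larger than for a random assignment. Otherwise it is
\emph{useless}.

Building on \cite{AM09}, they proved under the Unique Games Conjecture that $P$
is useless if and only if its accepting inputs support a pairwise independent
distribution. A proof of that conjecture has now been announced \cite{Ope26a}.
By \cite{AH11}, a random predicate supports such a distribution already when it
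has $O(k^2)$ accepting inputs.

None of this applies to the most natural promise, that \emph{all} constraints
can be satisfied, because satisfiable unique games are easy. The difference is
real, as parity is useless but yields to Gaussian elimination on satisfiable
instances. Understanding the satisfiable case is posed as an open direction in
\cite{AH13}, and it is the subject of this paper. We work with the following
strong form of uselessness.

\begin{defn}
An instance of Max-$P$ is \emph{$\epsilon$-pseudorandom} if, for every
assignment and every non-empty $S\subseteq[k]$, the product of the literals in
positions $S$ of a random constraint has expectation at most $\epsilon$ in
absolute value. The predicate $P$ is \emph{useless on satisfiable instances}
if, for every $\epsilon>0$, it is NP-hard to distinguish satisfiable instances
from $\epsilon$-pseudorandom ones.
\end{defn}

On a pseudorandom instance every assignment makes the $k$-bit strings in the
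constraints almost uniformly distributed. Thus, unless P $=$ NP, the promise of
satisfiability does not help for any $Q$, not even one chosen after seeing the
instance. In particular $P$, and every predicate implied by $P$, is
approximation resistant on satisfiable instances.

Our main result is that this property is typical even among exponentially
sparse predicates.

\begin{theorem}\label{thm:random}
Fix $\epsilon>0$. Let $P$ accept each string of $\bits^k$ independently with
probability $p\ge 2^{-(2/3-\epsilon)k}$. With probability tending to $1$ as
$k\to\infty$, the predicate $P$ is useless on satisfiable instances.
\end{theorem}

The closest earlier result we know of is due to Austrin, H{\aa}stad and
Martinsson \cite{AHM26}, who study the decision version of usefulness. They show
that a random predicate with $\omega(k2^{5k/6})$ accepting inputs is
\emph{promise-useless}: for every non-trivial $B$ implied by $P$, it is hard to
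satisfy all constraints under $B$. When negations are allowed,
Theorem~\ref{thm:random} lowers the exponent from $5/6$ to $1/3$. It also
replaces ``all constraints'' by the optimal bound, namely any fraction
noticeably above that achieved by a random assignment.

\paragraph{A general condition}
Theorem~\ref{thm:random} follows from a sufficient condition that applies to
arbitrary predicates. A single accepted string is replaced by a grid of accepted
strings, in which each position $i\in[k]$ is required to be constant along some
prescribed directions.

\begin{theorem}[Informal]
Suppose that $P$ supports a distribution on such grids in which the bits are
pairwise independent, each position is uniformly random, and positions with the
same directions are jointly uniform at each point. If the distribution has no
abelian embedding, then $P$ is useless on satisfiable instances.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. For a given grid and support,
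the condition is a linear program together with a lattice condition. The
following special case makes no mention of grids.

\begin{theorem}\label{thm:martingale}
Let $\nu$ be a distribution supported on strings accepted by $P$, and let
$G_1,\dots,G_m$ be a partition of $[k]$. Suppose that
\begin{enumerate}
\item[(i)] for every $t$, each bit in $G_t$ is unbiased conditioned on any value
of the bits in $G_1\cup\dots\cup G_{t-1}$,
\item[(ii)] for every $t$, the bits in $G_t$ are jointly uniform, and
\item[(iii)] for every $i\in[k]$, the support of $\nu$ contains two strings that
differ only in position $i$.
\end{enumerate}
Then $P$ is useless on satisfiable instances.
\end{theorem}

We use this in Section~\ref{sec:examples} for highly independent distributions
and for threshold predicates.

\paragraph{Earlier work and methods}
The known NP-hardness results of this strength with perfect completeness mostly
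concern predicates that are built from parities or contain one
\cite{Has01,HK05,Wen13,Hua14,Has14}. O'Donnell and Wu \cite{OW09} showed how to
use $d$-to-$1$ games, whose hardness was then a conjecture, for such a
predicate. For general predicates, Bhangale, Khot and Minzer \cite{BKM22}
identified abelian embeddings as the key notion and constructed dictatorship
tests. The analytic theorem behind these tests was proved for all arities in
\cite{BKLM24}. The known route from such tests to NP-hardness is the Rich
$2$-to-$1$ Conjecture \cite{BKM21}, which as far as we know is open. We do not
use it.

We use the theorem of \cite{BKLM24}, and the hardness of $d$-to-$1$ games with
perfect completeness, proved in the recent preprints \cite{FMW26} ($d=4$) and
\cite{Ope26b} ($d=2$). A reader who prefers to rely only on $d=4$ gets all our
results, with $3/7$ in place of the exponent $1/3$. Taking a product of games in
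which different positions see different sides goes back to multi-layered PCPs
\cite{DGKR05} and to Chan's direct sum \cite{Cha16}. Smoothness is due to Khot
\cite{Kho02}, and our hybrid argument is modeled on the invariance principle
\cite{MOO10,Mos10}. What is new is the grid condition, which takes the place of
the group structure that direct sums need, and the proof that sparse random
predicates satisfy it.

\paragraph{What we do not prove}
We do not obtain a complete characterization of uselessness on satisfiable
instances. Our condition is not claimed to be necessary, and random predicates
with between $k^2$ and $2^{k/3}$ accepting inputs remain open.

\section{Preliminaries}

We identify $P$ with its set of accepted strings. An instance of Max-$P$ is a
multiset of $k$-tuples of literals, and the literals in a tuple are on distinct
variables. Let $E_Q$ be the mean of $Q$ on the uniform distribution. On an
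$\epsilon$-pseudorandom instance, the average of $Q$ under any assignment is
within $\epsilon\sum_S|\hat Q(S)|$ of $E_Q$. If $P\subseteq P'$ and $P$ is
useless on satisfiable instances then so is $P'$, by the same instances.

\begin{defn}
A set $A\subseteq\Omega_1\times\dots\times\Omega_k$ has an \emph{abelian
embedding} if there are an abelian group $H$ and maps $\sigma_i:\Omega_i\to H$,
not all constant, such that $\sum_i\sigma_i(x_i)=0$ for all $x\in A$.
\end{defn}

A \emph{$d$-to-$1$ game} consists of a bipartite multigraph $(U,V,E)$, label
sets $\Sigma$ for $U$ and $\Gamma$ for $V$, and for each edge $e$ a map
$\pi_e:\Sigma\to\Gamma$ under which every label has at most $d$ preimages. A
labeling $\lambda$ satisfies $e=(u,v)$ if $\pi_e(\lambda(u))=\lambda(v)$. The
value of the game is the largest fraction of edges satisfied by a labeling.

\begin{theorem}[\cite{FMW26} for $d=4$, \cite{Ope26b} for $d=2$]\label{thm:dto1}
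For every $\delta>0$ there are finite $\Sigma,\Gamma$ such that it is NP-hard to
distinguish $d$-to-$1$ games of value $1$ from those of value at most $\delta$.
\end{theorem}

Throughout the paper, $d\ge 2$ is a fixed integer for which
Theorem~\ref{thm:dto1} holds.

\section{The Main Uselessness Result}\label{sec:main}

Fix an integer $g\ge 0$ and sets of \emph{directions}
$D_1,\dots,D_k\subseteq[g]$. The \emph{grid} is $Y=[d]^g$, and we write
$r=d^g$ for its size. Let
\[
Y_i=[d]^{[g]\setminus D_i},\qquad \Omega_i=\bits^{Y_i},\qquad
\Omega=\Omega_1\times\dots\times\Omega_k .
\]
An element $x=(x_1,\dots,x_k)$ of $\Omega$ is a \emph{configuration}. Its
\emph{bits} are the values $x_i(y)$ for $i\in[k]$ and $y\in Y_i$.

We also view $x_i$ as a function on $Y$ that ignores the coordinates in $D_i$.
A configuration then places a string $x(y)=(x_1(y),\dots,x_k(y))$ at every point
$y$ of the grid. It is \emph{accepted} if $x(y)\in P$ for all $y\in Y$. A
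\emph{class} is a maximal set of positions $i$ having the same $D_i$.

\begin{defn}\label{def:good}
A distribution $\mu$ on $\Omega$ is \emph{good} if
\begin{enumerate}
\item for each $i$, the function $x_i$ is uniformly distributed on $\Omega_i$,
\item any two distinct bits are independent,
\item for each class $G$ and each $y\in Y$, the string $(x_i(y))_{i\in G}$ is
uniformly distributed, and
\item the support of $\mu$ has no abelian embedding.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:main}
Suppose that, for some $g$ and $D_1,\dots,D_k$, there is a good distribution
supported on configurations accepted by $P$. Then $P$ is useless on satisfiable
instances.
\end{theorem}

The proof is given in Section~\ref{sec:hardness}, but the role of each condition
is easy to describe. Every direction corresponds to an independent copy of a
$d$-to-$1$ game, and position $i$ sees only the projected label in the copies in
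$D_i$. Condition 1 ensures that a query reveals nothing about the projections.
Conditions 2 and 4 defeat strategies resembling majority and parity,
respectively. Positions in the same class can always agree on a label, and
condition 3 makes such an agreement worthless.

Parity shows that something like condition 4 is needed. Groups of odd order can
also be exploited, even though $Q$ only sees Boolean values. For abelian
embeddings in the decision version, see \cite{NVZ26}.

\begin{example}
Let $m\ge3$ be odd, let $b\not\equiv 0\pmod m$, and let $P$ accept $x$ when
$\sum_i x_i\equiv b\pmod m$. Given a satisfiable instance, solve the equations
over $\Z_m$, obtaining values $y_v$. Set each variable independently, with
expectation $\tan(2\pi y_v/m)/M$, where $M=\max_y|\tan(2\pi y/m)|$. The tangent
is odd and $1+\mathrm{i}\tan\theta=e^{\mathrm{i}\theta}/\cos\theta$. Hence in
every constraint the function
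\[
Q(x)=\operatorname{Im}\Big(e^{-2\pi \mathrm{i}b/m}\prod_{j=1}^k(1+\mathrm{i}Mx_j)\Big)
\]
has expectation $0$. On the other hand $E_Q=-\sin(2\pi b/m)\neq0$. So on
satisfiable instances $P$ is useful for one of $Q$ and $-Q$.
\end{example}

\section{Some Examples and Easy Consequences}\label{sec:examples}

The simplest grids are those in which the sets $D_i$ form a chain. The
configurations can then be sampled from the root of a tree downwards.

\begin{proof}[Proof of Theorem~\ref{thm:martingale}]
Let $g=m-1$ and $D_i=\{t,\dots,m-1\}$ for $i\in G_t$. The classes are the sets
$G_t$, and the bits of $G_t$ are indexed by the nodes $y\in[d]^{t-1}$ of level
$t$ in a $d$-ary tree. For $t=1,\dots,m$, and independently for each node $y$ of
level $t$, sample the bits of $G_t$ at $y$ from $\nu$, conditioned on the values
at the ancestors of $y$. Each string $x(y)$ has distribution $\nu$, so the
configuration is accepted, and condition 3 follows from (ii).

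By (i), a bit at a node is unbiased conditioned on all earlier levels and all
other nodes of its own level. This gives condition 1, and condition 2 for bits
at different nodes. For bits at the same node condition 2 follows from (ii).

For condition 4, suppose that $\sum_i\sigma_i(x_i)=0$ on the support. Fix
$i\in G_t$, a function $z\in\Omega_i$ and a node $y$ of level $t$. Let $s,s'$ be
strings in the support of $\nu$ that differ only in position $i$, named so that
$s_i=z(y)$. We build a configuration in the support with $x_i=z$. At all nodes
of earlier levels, at $y$, and below $y$, copy $s$. At every other node $y'$ of
level $t$ choose a value of positive conditional probability whose $i$'th bit is
$z(y')$, which is possible by (i). Continue below $y'$ in any possible way.

If we use $s'$ instead of $s$ at and below $y$, we get another configuration in
the support, and only the bit $x_i(y)$ changes. Hence $\sigma_i$ is invariant
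under flipping any bit of any $z$, and so it is constant. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Suppose that $P$ supports a $t$-wise independent distribution with $t>k/2$ that
satisfies (iii). Then $P$ is useless on satisfiable instances.
\end{corollary}

\begin{proof}
Take $|G_1|=t-1$ and $|G_2|=k-t+1\le t$.
\end{proof}

\begin{corollary}
Let $k\ge12$ be even. Any predicate that accepts all strings with
$|\sum_ix_i|\le2\sqrt k$ is useless on satisfiable instances.
\end{corollary}

\begin{proof}
Let $T$ be the largest even integer not exceeding $2\sqrt k$, and note that
$T^2>2k$. Let $G_t=\{2t-1,2t\}$ and let $s_t$ be the sum of the first $2t$ bits.
We generate the pairs in order, always choosing the first bit of a pair
uniformly at random. If $|s_{t-1}|=T$, the second bit is the opposite of the
first. Otherwise it equals the first with probability
\[
\theta_t=\frac1{2\Pr[\,|s_{t-1}|<T\,]} .
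\]
Suppose that the earlier pairs are uniform. Their sums are martingale
differences, so $\E[s_{t-1}^2]=2(t-1)\le k$ and
$\Pr[|s_{t-1}|=T]\le k/T^2<1/2$. Thus $1/2\le\theta_t<1$, and pair $t$ is uniform
as well.

Clearly $|s_t|\le T$ for all $t$, and (i) and (ii) hold. A string in which every
pair has opposite bits is in the support, and so is any string obtained from it
by flipping one bit. This gives (iii).
\end{proof}

In particular, the threshold predicate ``at least $k/2-\sqrt k$ literals are
true'' is useless on satisfiable instances. The width of the band is optimal
within a factor $2$. A pairwise independent distribution has
$\E[(\sum_ix_i)^2]=k$, so the predicate $|\sum_ix_i|<\sqrt k$ supports none and
is useful by \cite{AH13}.

\section{Sparse Random Predicates}\label{sec:random}

For a sparse random predicate we use a grid with many directions, none of which
is contained in another. Theorem~\ref{thm:random} is the case $d=2$ of the
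following, together with monotonicity.

\begin{theorem}\label{thm:randomd}
Let $R_d=(d-1)/(2d-1)$, fix $0<\epsilon\le1/3$, and put $R=R_d+\epsilon$. Let $P$
accept each string independently with probability $p=2^{-(1-R)k}$. With
probability $1-o(1)$ there is a good distribution supported on configurations
accepted by $P$.
\end{theorem}

Let $g=\lceil5/\epsilon\rceil$, $h=\lfloor(1-R_d)k/g\rfloor$ and $b=k-gh$, so that
$R_dk\le b\le R_dk+g$. Split $[k]$ into $G_1,\dots,G_g$ of size $h$ and a set $B$
of size $b$. Put $D_i=\{j\}$ for $i\in G_j$ and $D_i=\emptyset$ for $i\in B$.
Note that $g$ and $r=d^g$ are constants. We assume throughout that $k$ is large,
and we write $x_B(y)$ for the restriction of $x(y)$ to $B$.

The uniform distribution $\mathcal U$ on $\Omega$ is good. We first show that the
accepted configurations imitate $\mathcal U$ up to an exponentially small error,
and then remove the error exactly.

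\subsection{Counting accepted configurations}

Let $\Omega^*$ be the set of configurations whose $r$ strings are all different.
Let $\omega$ be the measure that gives mass $1/(p^r|\Omega|)$ to each accepted
configuration in $\Omega^*$, and no mass to any other. Put
$\xi=2^{-\epsilon k/3}$.

\begin{lemma}\label{lem:count}
Fix $y\in Y$, $w\in\bits^B$ and a set $A\subseteq\{x: x_B(y)=w\}$. With
probability at least $1-e^{-k^3/2}$ we have
$|\omega(A)-\mathcal U(A)|\le\xi2^{-b}$.
\end{lemma}

We use the concentration inequality of Kim and Vu \cite{KV00}. Let $Z$ be a
multilinear polynomial of degree $r$ with non-negative coefficients in $n$
independent $0/1$ variables. Let $M'$ be the largest expectation of a partial
derivative of $Z$ of order at least one, and let $M=\max(M',\E Z)$. Then, for a
constant $c_r$ and any $\lambda>1$,
\[
\Pr\big[\,|Z-\E Z|>c_r\sqrt{MM'}\,\lambda^r\,\big]\le c_re^{-\lambda}n^{r-1}.
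\]

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The quantity $Z=\omega(A)$ is a polynomial of degree $r$ in the $2^k$ variables
$P(s)$, and $\E Z=\mathcal U(A\cap\Omega^*)\le2^{-b}$. Under $\mathcal U$ the
strings $x_B(y')$ at different points are independent, so
$\mathcal U(A\setminus\Omega^*)\le r^22^{-2b}$.

Consider the derivative with respect to $u\ge1$ given strings. There are at most
$r^r$ ways to place these strings on the grid. Suppose that they occupy
$X\subseteq Y$, and let $X_j$ be the projection of $X$ that deletes coordinate
$j$. The placement determines $bu+h\sum_j|X_j|$ bits of the configuration. The
Loomis--Whitney inequality \cite{LW49} states that $\prod_j|X_j|\ge u^{g-1}$, and
hence $\sum_j|X_j|\ge gu^{1-1/g}$. The placement therefore contributes at most
\[
p^{-u}\,2^{-bu-ghu^{1-1/g}}=2^{-F(u)},\qquad F(u)=bu+ghu^{1-1/g}-(1-R)ku,
\]
to the expected derivative.

The function $F$ is concave and $F(1)=Rk$. Since $gh(1-1/d)\le R_dk$ and
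$r\ge1/\epsilon$, we also have
\[
F(r)=r\big(Rk-gh(1-1/d)\big)\ge r\epsilon k\ge k .
\]
Thus $F(u)\ge Rk\ge b+\epsilon k-g$ for $1\le u\le r$. It follows that
$M'=O(2^{-b-\epsilon k})$ and $M\le2^{-b}$. With $\lambda=k^3$, the deviation is
$O(k^{3r}2^{-b-\epsilon k/2})$ except with probability
$c_re^{-k^3}2^{k(r-1)}$. As $b\ge k/3\ge\epsilon k$, the lemma follows.
\end{proof}

By summing over $w$, the lemma also gives
$|\omega(A)-\mathcal U(A)|\le\xi$ for any fixed $A\subseteq\Omega$, except with
probability $2^be^{-k^3/2}$.

\begin{lemma}\label{lem:noemb}
With probability $1-o(1)$, the support of $\omega$ has no abelian embedding.
\end{lemma}

\begin{proof}
Represent $x\in\Omega$ by its $0/1$ indicator vector, with one coordinate for
each pair $(i,z)$, $z\in\Omega_i$. The dimension is at most $k2^r$, and the
difference of two such vectors has length at most $\sqrt{2k}$. The
\emph{closure} of a non-empty $A\subseteq\Omega$ is the set of configurations
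whose vectors are integer affine combinations of vectors from $A$.

We claim that each closure is generated by $O(k\log k)$ configurations. Add the
elements of $A$ one at a time, and keep only those that enlarge the lattice
generated by the differences. A step that raises the rank multiplies the
covolume by at most $\sqrt{2k}$, and there are at most $k2^r$ such steps. Any
other step divides the covolume by at least $2$. An integer lattice has covolume
at least $1$, and the claim follows. Since $|\Omega|\le2^{kr}$, there are only
$2^{O(k^2\log k)}$ closures.

If $A$ has an abelian embedding $\sigma$, then $\sum_i\sigma_i(x_i)=0$ on the
whole closure $\bar A$. Some $\sigma_i$ is not constant, so
$\mathcal U(\bar A)\le1-2^{-r}$. By a union bound, with probability $1-o(1)$ the
measure $\omega$ is non-zero and gives positive mass to the complement of every
closure of at most this size. In that case its support has no embedding.
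\end{proof}

\subsection{Correcting the error}

Call a non-empty product of distinct bits a \emph{character}. Conditions 1--3 of
Definition~\ref{def:good} say that certain characters have expectation $0$. These
are the characters of a single $x_i$, the products of two bits, and the
characters of one class at one point.

Those that depend only on $x_B(y)$, for a single $y$, are too numerous to be
corrected one by one, and we treat them separately. Let $\Phi$ be the set of all
the others. Then
\[
|\Phi|\le k2^r+(kr)^2+gr2^h\le2^{\epsilon k/4}.
\]
Under $\mathcal U$ the members of $\Phi$ are orthonormal, and each has mean $0$
conditioned on any value of any $x_B(y)$.

\begin{proof}[Proof of Theorem~\ref{thm:randomd}]
Write $\omega[f]$ for the integral of $f$ with respect to $\omega$. By
Lemma~\ref{lem:count} and a union bound, with probability $1-o(1)$ we have
\begin{equation}\label{eq:approx}
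\Big|\,\omega\big[\chi\cdot1_{x_B(y)=w}\big]-
\mathcal U\big[\chi\cdot1_{x_B(y)=w}\big]\Big|\le2\xi2^{-b}
\end{equation}
for all $y$, all $w$, and all products $\chi$ of zero, one or two members of
$\Phi$. Fix $P$ such that this holds and the support of $\omega$ has no abelian
embedding.

Taking $\chi=1$, we see that every $w$ extends to a string in $P$. Pick one such
string for each $w$, and let $x^w$ be the configuration that places it at every
point of the grid. This configuration is accepted.

Let $\alpha=1/(4|\Phi|)$, so that $6\xi\le\alpha$. For
$c\in[-2\alpha,2\alpha]^\Phi$ define the measure
\[
\omega_c=\Big(1-\alpha+\sum_{\phi\in\Phi}c_\phi\phi\Big)\,\omega .
\]
As $\sum_\phi|c_\phi|\le1/2$, the factor in front of $\omega$ is positive. By
\eqref{eq:approx},
\[
\big|\omega_c(x_B(y)=w)-(1-\alpha)2^{-b}\big|\le3\xi2^{-b}
\qquad\text{and}\qquad
\big|\omega_c[\phi]-c_\phi\big|\le3\xi\quad(\phi\in\Phi).
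\]
Hence the deficit
\[
\Delta_c(w)=2^{-b}-\frac1r\sum_{y\in Y}\omega_c(x_B(y)=w)
\]
lies between $(\alpha-3\xi)2^{-b}>0$ and $(\alpha+3\xi)2^{-b}$. Let $\mu_c$ be
$\omega_c$ with an additional mass $\Delta_c(w)$ on $x^w$, for each $w$. Then
$\mu_c$ is a probability distribution on accepted configurations, and for a
uniformly random $y$ the string $x_B(y)$ is exactly uniform. Moreover
\[
|\mu_c[\phi]-c_\phi|\le3\xi+(\alpha+3\xi)\le2\alpha\qquad(\phi\in\Phi).
\]
The affine map $c\mapsto(c_\phi-\mu_c[\phi])_{\phi}$ thus takes the box
$[-2\alpha,2\alpha]^\Phi$ to itself, and so it has a fixed point. For this $c$ we
have $\mu_c[\phi]=0$ for all $\phi\in\Phi$.

Finally, identify $Y$ with $\Z_d^g$ and let $\mu$ be the average of $\mu_c$ over
all translations of the grid. Translations preserve acceptance and permute
$\Phi$, so the characters in $\Phi$ still have mean $0$. Now $x_B(y)$ is uniform
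for every $y$, and hence conditions 1--3 hold. The support of $\mu$ contains that
of $\omega$, which gives condition 4.
\end{proof}

\section{Proof of NP-Hardness}\label{sec:hardness}

It remains to prove Theorem~\ref{thm:main}.

\subsection{Background: Smoothness, Noise and Correlations}

A game is \emph{$\eta$-smooth} if, for every $u\in U$ and distinct
$a,a'\in\Sigma$, a random edge $e$ at $u$ has $\pi_e(a)=\pi_e(a')$ with
probability at most $\eta$.

\begin{lemma}\label{lem:smooth}
For every $\eta>0$, Theorem~\ref{thm:dto1} holds for $\eta$-smooth games.
\end{lemma}

\begin{proof}
This is the construction of \cite{Kho02}. Let $T=\lceil1/\eta\rceil$. For every
$j\in[T]$ and every sequence of edges $e_t=(u_t,v_t)$, $t\in[T]$, create an edge
from $(u_1,\dots,u_T)$ to $(j,u_1,\dots,v_j,\dots,u_T)$. Labels are $T$-tuples,
and the projection applies $\pi_{e_j}$ to component $j$ and keeps the rest. The
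new game is $d$-to-$1$, and it is satisfiable if the old one is.

For fixed $j$ and fixed $e_t$, $t\ne j$, component $j$ of a labeling is a
labeling of the old game. Hence the value does not increase. Two distinct labels
can collide only if they differ in component $j$ alone, which happens with
probability at most $1/T$.
\end{proof}

For $f:\bits^\Lambda\to\R$ we use the standard notation
\[
T_\rho f=\sum_{A\subseteq\Lambda}\rho^{|A|}\hat f(A)\chi_A,\qquad
\Inf_a(f)=\sum_{A\ni a}\hat f(A)^2 .
\]
The hypercontractive inequality (see \cite{OD14}) states that
$\|T_{\sqrt\rho}f\|_{1+1/\rho}\le\|f\|_2$.

A function on $\Omega_i^n$ has \emph{degree} at most $D$ if it is a sum of
functions that each depend on at most $D$ of the $n$ coordinates. We need the
following theorem of Bhangale, Khot, Liu and Minzer.

\begin{theorem}[\cite{BKLM24}]\label{thm:bklm}
Let $\mu$ be a distribution on a finite product
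$\Omega_1\times\dots\times\Omega_k$ whose support has no abelian embedding. For
every $\epsilon>0$ there are $D$ and $\theta>0$ such that the following holds for
all $n$. If $f_i:\Omega_i^n\to[-1,1]$ satisfy
$|\E_{\mu^{\otimes n}}[\prod_if_i]|\ge\epsilon$, then for each $i$ there is a
function $L$ on $\Omega_i^n$ of degree at most $D$ with $\|L\|_2\le1$ and
$|\langle f_i,L\rangle|\ge\theta$.
\end{theorem}

\subsection{The Test}

Fix a good distribution $\mu$ on accepted configurations. Conditions 1--3 are
linear equations with rational coefficients, so we may assume that $\mu$ is
rational, without changing its support.

We start from an $\eta$-smooth $d$-to-$1$ game. For each edge $e$, choose
$\iota_e:\Sigma\to[d]$ so that $a\mapsto(\pi_e(a),\iota_e(a))$ is injective. For
$i\in[k]$, let $W_i$ be the product over $j\in[g]$ of $V$ if $j\in D_i$ and of
$U$ otherwise. Let $\Lambda_i$ be the corresponding product of label sets.

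For every $i$ and $w\in W_i$ there is a table
$f_{i,w}:\bits^{\Lambda_i}\to\bits$. The tables are folded: there is one variable
for each pair $\{z,-z\}$, and $f_{i,w}(-z)$ is the negation of $f_{i,w}(z)$. A
random constraint is generated as follows.

\begin{enumerate}
\item Pick independent random edges $e_j=(u_j,v_j)$ for $j\in[g]$. Let
$w_i\in W_i$ have component $v_j$ if $j\in D_i$ and $u_j$ otherwise.
\item Give each $a\in\Lambda_i$ a \emph{block} $\beta(a)\in\Gamma^g$ and a
\emph{place} $y(a)\in Y_i$. For $j\in D_i$ set $\beta(a)_j=a_j$. For
$j\notin D_i$ set $\beta(a)_j=\pi_{e_j}(a_j)$ and $y(a)_j=\iota_{e_j}(a_j)$.
\item For each $\beta\in\Gamma^g$ draw an independent configuration $x^\beta$
from $\mu$. Define $z_i\in\bits^{\Lambda_i}$ by
$z_i(a)=x_i^{\beta(a)}(y(a))$.
\item Apply $P$ to $\big(f_{1,w_1}(z_1),\dots,f_{k,w_k}(z_k)\big)$.
\end{enumerate}

The $k$ literals come from different tables, so they are on distinct variables.
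All label sets have constant size, and listing the random choices gives an
unweighted instance of polynomial size. A label in $\Lambda_i$ is determined by
its block and its place. By condition 1, therefore, each $z_i$ is uniformly
distributed, whatever the edges are.

\begin{lemma}
If the game has value $1$, then the instance is satisfiable.
\end{lemma}

\begin{proof}
Let $\lambda$ satisfy all edges, apply it componentwise to tuples of vertices,
and set $f_{i,w}(z)=z(\lambda(w))$. The labels $\lambda(w_1),\dots,\lambda(w_k)$
all lie in the block $\beta=(\lambda(v_j))_j$. Their places are restrictions of
the single point $y=(\iota_{e_j}(\lambda(u_j)))_j$. Thus $P$ is applied to
$x^\beta(y)$, which it accepts.
\end{proof}

Together with Lemma~\ref{lem:smooth}, the next lemma completes the proof of
Theorem~\ref{thm:main}.

\begin{lemma}
For every $\epsilon>0$ there are $\eta,\delta>0$ such that, if the game is
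$\eta$-smooth and has value at most $\delta$, then the instance is
$(2k+3)\epsilon$-pseudorandom.
\end{lemma}

\begin{proof}
Fix the tables and a non-empty $S\subseteq[k]$. Write $f_i=f_{i,w_i}$ for
$i\in S$, and let $f_i=1$ for $i\notin S$. We must bound
$|\E[\prod_if_i(z_i)]|$. For fixed edges we regard $f_i$ as a function on
$\Omega_i^{\Gamma^g}$, with one coordinate for each block. It ignores the places
that carry no label.

\paragraph{Adding noise}
Let $D$ and $\theta$ be given by Theorem~\ref{thm:bklm}, and choose
$\rho\in[1/2,1)$ with $(1-\rho)Dr<\theta$. Put $F_i=T_\rho f_i$ and
$H_i=T_{\sqrt\rho}f_i$. The noise acts on individual bits, so $F_i$ and $H_i$
depend on the edges only through $w_i$.

A function $L$ of degree at most $D$ in the blocks has degree at most $Dr$ in the
bits. If $\|L\|_2\le1$, then
$|\langle f_i-F_i,L\rangle|\le1-\rho^{Dr}<\theta$. We can thus apply
Theorem~\ref{thm:bklm} with $(f_i-F_i)/2$ in position $i$. Replacing the
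functions one at a time gives, for every choice of edges,
\begin{equation}\label{eq:noise}
\Big|\E\Big[\prod_if_i(z_i)\Big]-\E\Big[\prod_iF_i(z_i)\Big]\Big|\le2k\epsilon .
\end{equation}

\paragraph{Influential labels}
Let $K=\max_{s\ge1}s^2\rho^s$, so that $\sum_a\Inf_a(H_i)\le K$. For a
$\tau>0$ to be chosen later, let $J_i=\{a:\Inf_a(H_i)\ge\tau\}$. This set is
determined by $w_i$ and has at most $\ell=K/\tau$ elements. Call the edges
\emph{separating} if the following holds for all $i,i'$: whenever $a\in J_i$ and
$a'\in J_{i'}$ lie in the same block, we have $D_i=D_{i'}$ and $a=a'$.

Suppose first that $D_i=D_{i'}$, so that $w_i=w_{i'}$. Distinct labels
$a,a'\in\Lambda_i$ can share a block only if they differ in some component
$j\notin D_i$ and $\pi_{e_j}(a_j)=\pi_{e_j}(a'_j)$. By smoothness,
\begin{equation}\label{eq:collide}
\Pr[\beta(a)=\beta(a')\mid w_i]\le\eta .
\end{equation}
So this pair $i,i'$ causes a failure with probability at most $\ell^2\eta$.

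Suppose next that $j\in D_{i'}\setminus D_i$, and fix all edges except $e_j$. Then
$J_i$ depends only on $u_j$, and $J_{i'}$ depends only on $v_j$. Label $u_j$ by
component $j$ of a random element of $J_i$, and $v_j$ by component $j$ of a
random element of $J_{i'}$, using any label if the set is empty. If some
$a\in J_i$ and $a'\in J_{i'}$ share a block, then $e_j$ is satisfied with
probability at least $1/\ell^2$. So this pair causes a failure with probability
at most $\ell^2\delta$.

In total, the edges are separating except with probability
$k^2\ell^2(\eta+\delta)$.

\paragraph{Replacing the blocks}
Fix separating edges. One block at a time, we change the distribution of
$x^\beta$ from $\mu$ to the uniform distribution on $\Omega$. At every stage each
$z_i$ is uniform. At the end the $z_i$ are independent, and then
$\E[\prod_iF_i]=0$ because $F_i$ is odd for $i\in S$.

For a block $\beta$, expand in the bits of that block:
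\[
F_i=\sum_{A\subseteq Y_i}\chi_A(x_i^\beta)\,F_{i,\beta,A},
\]
where $F_{i,\beta,A}$ depends only on the other blocks and is bounded by $1$ in
absolute value. Define $H_{i,\beta,A}$ in the same way, and note that
$F_{i,\beta,A}=\rho^{|A|/2}\,T_{\sqrt\rho}H_{i,\beta,A}$. Let
\[
I_{i,\beta}=\sum_{A\neq\emptyset}\|H_{i,\beta,A}\|_2^2,\qquad
C_{i,\beta}=\sum_{|A|\ge2}\|H_{i,\beta,A}\|_2^2,\qquad
C_i=\sum_\beta C_{i,\beta}.
\]
A set of $s$ labels meets at most $s$ blocks, so $\sum_\beta I_{i,\beta}\le K$.
By \eqref{eq:collide}, the expected number of blocks that it meets at least twice
is at most $s^2\eta$. Hence $\E[C_i]\le\eta K$, where the expectation is over
unconditioned random edges.

Changing block $\beta$ alters $\E[\prod_iF_i]$ by
\[
\sum_{(A_1,\dots,A_k)}\E_\mu\Big[\prod_i\chi_{A_i}(x_i)\Big]\cdot
\E\Big[\prod_iF_{i,\beta,A_i}\Big],
\]
up to sign, where the sum is over the fewer than $|\Omega|$ tuples of sets
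$A_i\subseteq Y_i$ that are not all empty. Fix a tuple for which the first
factor is non-zero. By condition 1, at least two of its sets are non-empty. We
bound the second factor, summed over $\beta$, in two cases.

\begin{description}
\item[Case 1: $|A_i|\ge2$ for some $i$.]
Choose $i'\ne i$ with $A_{i'}\ne\emptyset$. By Cauchy--Schwarz, the second factor
is at most $\sqrt{C_{i,\beta}I_{i',\beta}}$ in absolute value. By
Cauchy--Schwarz again, the sum over $\beta$ is at most $\sqrt{KC_i}$.

\item[Case 2: $|A_i|\le1$ for all $i$.]
By condition 2, at least three of the sets are non-empty. If one of them is a
place that carries no label in block $\beta$, the second factor is $0$. Otherwise
each non-empty $A_i$ corresponds to a label $a_i$ in block $\beta$.

Suppose that every such $a_i$ belongs to $J_i$. As the edges are separating,
these positions are then in one class and have the same label, and hence the same
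place. The first factor is then $0$ by condition 3, contrary to our assumption.

So some $a_i$ is not in $J_i$. Choose three positions with non-empty sets,
including this one, and let $N_1,N_2,N_3\le1$ be the corresponding values of
$\|H_{i,\beta,A_i}\|_2^2$. One of them is at most $\Inf_{a_i}(H_i)<\tau$. Let
$\kappa=1/\rho-1\in(0,1]$. By boundedness and hypercontractivity,
\[
\|F_{i,\beta,A}\|_3^3\le\|F_{i,\beta,A}\|_{2+\kappa}^{2+\kappa}
\le\|H_{i,\beta,A}\|_2^{2+\kappa}.
\]
H\"older's inequality now bounds the second factor by
\[
(N_1N_2N_3)^{1/3+\kappa/6}\le\tau^{\kappa/6}(N_1+N_2+N_3)
\le\tau^{\kappa/6}\sum_iI_{i,\beta}.
\]
The sum over $\beta$ is at most $kK\tau^{\kappa/6}$.
\end{description}

For separating edges we conclude that
\[
\Big|\E\Big[\prod_iF_i\Big]\Big|\le
|\Omega|\Big(\sum_i\sqrt{KC_i}+kK\tau^{\kappa/6}\Big).
\]
For other edges we use the trivial bound $1$. Averaging over the edges and adding
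\eqref{eq:noise},
\[
\Big|\E\Big[\prod_{i\in S}f_{i,w_i}(z_i)\Big]\Big|\le
2k\epsilon+k|\Omega|K\tau^{\kappa/6}+k|\Omega|K\sqrt\eta+k^2\ell^2(\eta+\delta).
\]
The constants $K$ and $\kappa$ depend only on $\mu$ and $\epsilon$. Choose $\tau$
so that the second term is at most $\epsilon$. This fixes $\ell$, and we can then
choose $\eta$ and $\delta$ so that each of the last two terms is at most
$\epsilon$.
\end{proof}

\section{Concluding Remarks}

We have shown that pairwise independence without abelian embeddings gives
uselessness on satisfiable instances, provided that it can be realized on a grid
as in Definition~\ref{def:good}. Random predicates admit such a realization at
exponentially small densities.

The main remaining question is whether the grid can be dispensed with. If every
predicate that supports a pairwise independent distribution with no abelian
embedding were useless on satisfiable instances, then polynomially many random
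accepting inputs would suffice.

Our construction stops at the exponent $1/3$ for a simple reason. The class $B$
has to be jointly uniform, so it has at most $\log_2|P|$ positions. Each of the
other positions imposes half a bit of constraint per point of the grid, and a
point has only $\log_2|P|$ bits of freedom. This explains the limit of our
counting argument. It is not a proof that the exponent is optimal.

It would also be interesting to weaken condition 4 of
Definition~\ref{def:good}. A concrete test case is the predicate
$\sum_ix_i\equiv0\pmod3$, to which neither our hardness result nor the rounding
in Section~\ref{sec:main} applies.

\end{document}
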